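\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\title{Tight Bounds for Interpolation with Values in Subspaces, Alternant Codes, and Reed-Solomon List Recovery in Small Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Kr}{\mathrm{Kr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{definition}
\newtheorem{pbm}{Problem}
\newtheorem{algo}{Algorithm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\maketitle
\vspace*{-1cm}

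\begin{abstract}
Reed-Solomon codes can be list decoded up to capacity when the characteristic
exceeds their dimension. In small characteristic, the known superpolynomial
lists are built from polynomials that take their values in a subfield. We
determine how many such polynomials there can be. Given $n$ distinct points and
$n$ one-dimensional $\F_q$-subspaces of any extension of $\F_q$, the polynomials
of degree less than $k$ whose values lie in these subspaces form a space of
dimension $\OO(n^{\log_q(1+(q-1)k/n)})$. For every $q\ge3$, the finite-length
form of this bound is met with equality by BCH codes of every length $q^m$.
The proof follows the nullspace of a structured matrix under the Frobenius map.

Two consequences stand out. First, every binary alternant code of length $n$ and
fixed rate $R$, and so every binary Goppa code, has designed distance at most
$(2+o(1))\,n\ln(1/R)/\log_2 n$. This is the value found by Berlekamp in 1972 for
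BCH codes: no choice of extension field, support or multipliers improves on it.
Second, in fixed characteristic, every Reed-Solomon code of rate $1-\varepsilon$
can be list recovered without errors, from lists of constant size, with output
size and running time $\exp(n^{1-\Omega(\varepsilon)})$. This is optimal up to the
constant in the exponent.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\paragraph{Problems.}
In the \emph{list recovery} of Reed-Solomon codes, one is given distinct points
$x_1,\ldots,x_n$ of a field $\K$ and sets $S_1,\ldots,S_n\subseteq\K$ of size at
most $\ell$. One asks for all polynomials $f$ of degree less than $k$ such that
$f(x_i)\in S_i$. Unless stated otherwise, this must hold for every $i$. For rates
$k/n\le 1/\ell$, the Guruswami-Sudan algorithm~\cite{GS99} solves the problem in
polynomial time, and Chowdhury, Jeannerod, Neiger, Schost, and
Villard~\cite{CJNSV15} accelerated its interpolation step by means of structured
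matrices.

At higher rates the answer depends on the characteristic. Over prime fields, the
output has polynomial size at every rate less than one~\cite{BCPZZ26,Jer26}.
In fixed characteristic it can have size $\exp(n^{\Omega(1)})$, because many
polynomials of low degree may take all their values in a subfield~\cite{GR06}.
This paper studies the linear problem behind that phenomenon. Throughout, $q$ is
a prime power and $\K$ is any field, finite or not, that contains $\F_q$.

\begin{center}
\fbox{\begin{minipage}{14.8cm}
\begin{pbm} \textsc{SubspaceInterpolation}
\label{pbm:interp}

\medskip\noindent
\emph{Input:} integers $1\le k<n$ and $s\ge1$, distinct $x_1,\ldots,x_n$ in $\K$,
and $\F_q$-subspaces $V_1,\ldots,V_n$ of $\K$ of dimension at most $s$.

\medskip\noindent
\emph{Output:} an $\F_q$-basis of the space $\Sol$ of all $f$ in $\K[X]$ such that
\begin{enumerate}[$(a)$]
\item $\deg(f)<k$,
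\item $f(x_i)\in V_i$ for $1\le i\le n$.
\end{enumerate}
\end{pbm}
\end{minipage}}
\end{center}

When $\K$ is finite, a basis is obtained by linear algebra over $\F_q$. The
question is how large it can be. When all $V_i$ have dimension one, $\Sol$ is
exactly an \emph{alternant code} over $\F_q$ of length $n$ and \emph{designed
distance} $n-k+1$. This class contains the BCH codes and the Goppa
codes~\cite[Ch.~12]{MS77}. If $\K$ has degree $m$ over $\F_q$, counting equations
gives $\dim\Sol\ge n-m(n-k)$, which says nothing once $n-k\ge n/m$. From above, the
obvious bound is $\dim\Sol\le sk$. The true dimension depends on the linear
relations between the conjugates of the equations, and we wish to bound it for
all $\K$, $x_i$ and $V_i$ at once.

We do so through a reduction to the following problem on block-Krylov matrices.

\begin{center}
\fbox{\begin{minipage}{14.8cm}
\begin{pbm} \textsc{SubfieldNullspace}
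\label{pbm:null}

\medskip\noindent
\emph{Input:} an integer $d\ge1$, a diagonal matrix $D$ in $\K^{N\times N}$, and a
matrix $H$ over $\K$ with $N$ columns and any number of rows.

\medskip\noindent
\emph{Output:} a basis of the space
$\CC=\{c\in\F_q^N \mid HD^ac=0 \text{ for } 0\le a<d\}$.
\end{pbm}
\end{minipage}}
\end{center}

\paragraph{Main results and applications.}
For integers $k\ge1$ and $d\ge0$, we write
\begin{equation}
\label{eqn:B}
k_t=\left\lceil\frac{k}{q^t}\right\rceil,\qquad
d_t=\left\lfloor\frac{d}{q^t}\right\rfloor,\qquad
B_q(k,d)=\prod_{t\ge0}\frac{k_t+d_{t+1}}{k_t+d_t}.
\end{equation}
The factors with $q^t>d$ are equal to $1$. The base of the natural logarithm is
denoted by $\ee$.

\begin{thm}
\label{thm:interp}
Let $\Sol$ be the solution space of an instance of Problem~\ref{pbm:interp}.
\begin{enumerate}[(i)]
\item If $s=1$, then
\[
\dim_{\F_q}\Sol\;\le\; n\,B_q(k,n-k)\;\le\;\ee^{q+1}\,n^{\log_q(1+(q-1)k/n)}.
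\]
The first inequality is an equality when the $x_i$ are the $n=q^m$ elements of
$\F_{q^m}$, all $V_i$ are $\F_q$, and $k=1+j(n-1)/(q-1)$ with $0\le j\le q-2$.
Both sides are then $(j+1)^m$.
\item For any $s$, if $k\le(1-\varepsilon)n$ with $\varepsilon>0$, then
\[
\dim_{\F_q}\Sol\;\le\;2s\,n^{1-\varepsilon/(5s\ln q)}.
\]
Conversely, if $n$ is a power of $q^s$, then for every $k$ there is an instance
with $\dim_{\F_q}\Sol\ge s\,n^{1-\ln(n/k)/(s\ln q)}$.
\end{enumerate}
\end{thm}

Neither upper bound involves $\K$. In (ii), $\ln(n/k)$ is close to $\varepsilon$
for $k=(1-\varepsilon)n$ and small $\varepsilon$, so the saving in the exponent has
the right dependence on $\varepsilon$, $s$ and $q$. In
Section~\ref{sec:appli} we derive the following consequences.
\begin{itemize}
\item An alternant code over $\F_q$ with length $n$, rate $R>0$ and designed
distance $\delta$ satisfies
\[
\delta\,\log_q(\delta/\ee)\;\le\;\frac{q}{q-1}\,n\ln(1/R).
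\]
At fixed rate this gives $\delta=\OO(n/\log n)$, and for $q=2$ it matches the
asymptotic value for primitive BCH codes~\cite{Ber72}, constant included.
\item In characteristic $p$, the list recovery problem at rate $1-\varepsilon$ has at
most $\exp(\OO(n^{1-c}))$ solutions, with $c=\varepsilon/(5(\ell-1)\ln p)$. Over finite
fields, they can be listed within the same bound, times a polynomial in the input
size.
\item A bound of the same shape holds for list decoding up to capacity around
received words given by a polynomial whose degree is close to the agreement.
\item The first item extends to subfield subcodes of algebraic geometry codes. Their
rate and relative designed distance cannot both stay away from zero unless the
gonality of the curve is $\Omega(n)$.
\end{itemize}

We stress what is not proved here. We obtain no bound for list decoding in small
characteristic around an \emph{arbitrary} received word with a constant fraction of
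errors. Also, the exponent in Theorem~\ref{thm:interp}(i) is shown to be exact only
at the rates $j/(q-1)$. It is not exact at all rates: for $k\le n/q$, the
Guruswami-Sudan algorithm gives $\dim\Sol=\OO(\log n)$.

The upper bounds of Theorem~\ref{thm:interp} come from the next result. We denote by
$\phi$ the map that raises each entry of a vector or a matrix to the power $q$.

\begin{thm}
\label{thm:null}
Consider an instance of Problem~\ref{pbm:null}, integers $k,s\ge1$, and let $A$ be the
matrix obtained by stacking $H,HD,\ldots,HD^{d+k-1}$. Assume that stacking
$A,\phi(A),\ldots,\phi^{s-1}(A)$ gives a matrix of rank $N$.
\begin{enumerate}[(i)]
\item If $s=1$, then $\dim_{\F_q}\CC\le N\,B_q(k,d)$.
\item For any $s$,
\[
\dim_{\F_q}\CC\;\le\;N\left(1+\frac{d+1}{4(d+k)}\right)^{-\lfloor\log_q(d+1)/s\rfloor}.
\]
\end{enumerate}
\end{thm}

\paragraph{Comparison with previous work.}
The dimension of primitive BCH codes is a count of digit strings~\cite{Man62}. Using
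such counts, Lin and Weldon~\cite{LW67} showed that these codes are asymptotically
bad, and Berlekamp~\cite{Ber72} showed that binary ones of rate $R$ have designed
distance asymptotic to $2n\ln(1/R)/\log_2n$. The counts rely on the cyclic structure,
which general alternant codes lack. For those, a classical approach is to stack the
Frobenius images of the parity checks~\cite{Del75,Sti90}. It has given lower bounds on
the dimension, and exact values for special Goppa polynomials, as
in~\cite{SKHN76,vdV90}. To our knowledge, no analogue of Berlekamp's bound was known
for all alternant codes. No such bound can hold for the true minimum distance, since
some Goppa codes meet the Gilbert-Varshamov bound~\cite[Ch.~12]{MS77}.

Turning to list recovery, Guruswami and Rudra~\cite{GR06} observed that $p^{2^m}$
polynomials of degree at most $(p^m-1)/(p-1)$ map $\F_{p^m}$ to $\F_p$. For $p\ge3$
this is the case $j=1$ of Theorem~\ref{thm:interp}(i), which thus shows that their
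example is exactly optimal among all fields and all sets of $p^m$ points.
Brakensiek, Chen, Putterman, Zhang, and Zheng~\cite{BCPZZ26} and Jeronimo~\cite{Jer26}
recently reached capacity over prime fields with lists of polynomial size, even with
errors; see also~\cite{HKS26}. Their algorithms solve a differential equation, and
this step requires a characteristic larger than $k$. For list decoding in fixed
characteristic, Zhu~\cite{Zhu26} and Alrabiah, Goyal, and Guruswami~\cite{AGG26}
construct lists of size $n^{\Omega(\log n)}$ at a constant distance from capacity, from
quadratic forms with values in a subfield. Table~\ref{table:prev} summarizes the
situation.

\begin{table}[ht]
\centering
\caption{Previous and new bounds, for fixed $R$, $\varepsilon$, $p$ and $\ell$}
\label{table:prev}\bigskip
\begin{tabular}{|| p{8.6cm} | c ||}
\hline
\multicolumn{2}{||c||}{Designed distance of binary codes of rate $R$}\\
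\hline\hline
Primitive BCH codes~\cite{Ber72} & $\sim 2n\ln(1/R)/\log_2n$\\
All alternant codes, Singleton bound & $\le(1-R)n+1$\\
All alternant codes, \emph{this paper} & $\le(2+o(1))\,n\ln(1/R)/\log_2n$\\
\hline\hline
\multicolumn{2}{||c||}{Logarithm of the largest output size in list recovery}\\
\hline\hline
Any field, rate at most $1/\ell$~\cite{GS99} & $\OO(\log n)$\\
Prime fields, rate $1-\varepsilon$~\cite{Jer26} & $\OO(\log n)$\\
Characteristic $p\le\ell$, rate about $1/(p-1)$~\cite{GR06} & $\Omega(n^{\log_p2})$\\
Characteristic $p$, rate $1-\varepsilon$, obvious bound & $\OO(n)$\\
Characteristic $p\le\ell$, rate $1-\varepsilon$, \emph{this paper} & $n^{1-\Theta(\varepsilon)}$\\
\hline
\end{tabular}
\end{table}

As for the method, viewing interpolation constraints as a block-structured matrix
follows~\cite{CJNSV15}, where the displacement rank of the matrix controls the running
time. Here we measure the displacement of its \emph{nullspace}, and use it to control
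the dimension. Lemma~\ref{lem:krylov} below is a classical fact on Krylov
spaces~\cite{Kai80}. The new point is to compare the displacements of successive
nullspaces with respect to the successive operators $D,D^q,D^{q^2},\ldots$

\paragraph{Outline of the paper.}
Section~\ref{sec:red} reduces Problem~\ref{pbm:interp} to Problem~\ref{pbm:null}, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:null}. The applications are in
Section~\ref{sec:appli}; they use only the statements of the two theorems and the
estimates on $B_q$ collected in Appendix~\ref{app:estimates}. The examples that show
the tightness of Theorem~\ref{thm:interp} are in Appendix~\ref{app:tight}.

\section{Reducing Problem~\ref{pbm:interp} to Problem~\ref{pbm:null}}
\label{sec:red}

Let $G=\prod_{1\le i\le n}(X-x_i)$. We first recall the parity checks of a
Reed-Solomon code.

\begin{lem}
\label{lem:checks}
A vector $y\in\K^n$ is the vector of values at $x_1,\ldots,x_n$ of a polynomial of
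degree less than $k$ if and only if $\sum_iy_ix_i^a/G'(x_i)=0$ for $0\le a<n-k$.
\end{lem}
\begin{proof}
Let $f$ be the polynomial of degree less than $n$ that interpolates $y$. As series in
$1/X$,
\[
\frac fG=\sum_i\frac{y_i}{G'(x_i)(X-x_i)}
=\sum_{a\ge0}X^{-a-1}\sum_i\frac{y_ix_i^a}{G'(x_i)}.
\]
The first $n-k$ coefficients vanish exactly when $\deg(f)<k$.
\end{proof}

For each $i$, choose an $\F_q$-basis $v_{i,1},\ldots,v_{i,s_i}$ of $V_i$, and let
$N=s_1+\cdots+s_n\le sn$. We may assume $N\ge1$. Index the coordinates of $\K^N$ by
the pairs $(i,b)$ with $1\le b\le s_i$, and define
\begin{equation}
\label{eqn:red}
d=n-k,\qquad D=\mathrm{diag}(x_i)_{(i,b)}\in\K^{N\times N},\qquad
H=\big[\,v_{i,b}/G'(x_i)\,\big]_{(i,b)}\in\K^{1\times N}.
\end{equation}

\begin{prop}
\label{prop:red}
For the instance~\eqref{eqn:red} of Problem~\ref{pbm:null}, the space $\CC$ is
isomorphic to $\Sol$, and the rank assumption of Theorem~\ref{thm:null} holds with the
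given $k$ and $s$.
\end{prop}
\begin{proof}
The map $c\mapsto(\sum_bc_{i,b}v_{i,b})_i$ is an isomorphism from $\F_q^N$ to
$V_1\times\cdots\times V_n$. By Lemma~\ref{lem:checks}, it sends $\CC$ onto the set of
vectors of values of the elements of $\Sol$.

Now let $c\in\K^N$ satisfy $\phi^u(A)\,c=0$ for $0\le u<s$. Since $d+k=n$, this reads
\[
\sum_i\Big(\sum_bc_{i,b}\,v_{i,b}^{q^u}\Big)\,G'(x_i)^{-q^u}\,\big(x_i^{q^u}\big)^a=0
\qquad\text{for }0\le a<n.
\]
For fixed $u$ the $x_i^{q^u}$ are distinct, so this is an invertible Vandermonde
system and all the inner sums vanish. For fixed $i$, the Moore matrix
$[v_{i,b}^{q^u}]_{0\le u<s_i,\,1\le b\le s_i}$ is invertible because the $v_{i,b}$ are
linearly independent over $\F_q$~\cite[Lemma~3.51]{LN97}. Hence $c=0$.
\end{proof}

Let us deduce the upper bounds of Theorem~\ref{thm:interp} from
Theorem~\ref{thm:null}. For $s=1$ we have $N\le n$, which gives the first inequality
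in (i); the second one is Lemma~\ref{lem:estimates}(c). For (ii), put $\delta=d+1$, so
that $\delta\ge\varepsilon n$, and $c=\varepsilon/(5s\ln q)$. We have
$\ln(1+\varepsilon/4)\ge\varepsilon/5$ for $0<\varepsilon\le1$. Therefore
\[
\dim\Sol\;\le\;sn\,(1+\varepsilon/4)^{1-\log_q(\delta)/s}
\;\le\;\tfrac54\,sn\,\delta^{-c}\;\le\;\tfrac54\,\varepsilon^{-c}\,s\,n^{1-c}.
\]
Finally, $c\ln(1/\varepsilon)\le1/(5\ee\ln2)<0.11$, so that
$\frac54\varepsilon^{-c}<2$.

\section{Bounding the solution space of Problem~\ref{pbm:null}}
\label{sec:proof}

This section proves Theorem~\ref{thm:null}. Extending $\K$ changes neither $\CC$ nor
the rank assumption, so we take $\K$ algebraically closed. Then $\phi$ is a semilinear
bijection of $\K^N$. It maps $\K$-subspaces to $\K$-subspaces of the same dimension,
and it respects their sums and intersections. Dimensions are over $\K$, except for
that of $\CC$.

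The idea is as follows. We impose the conjugates of the equations one at a time. After
step $t$, we multiply the solutions by all polynomials in $D^{q^t}$ of degree at most
$d$ in $D$. The dimension then grows linearly with the number of multipliers, and a
constant fraction of the resulting dimension is due to this growth. At the next step,
Frobenius turns $D^{q^t}$ into $D^{q^{t+1}}$ and there are $q$ times fewer
multipliers. A constant fraction of the dimension is thus lost at each of about
$\log_qd$ steps.

\subsection{The displacement of a subspace}

Let $U\in\K^{N\times N}$ and let $\NN$ be a subspace of $\K^N$. We call
\[
\alpha=\dim(\NN+U\NN)-\dim\NN
\]
the \emph{displacement} of $\NN$ with respect to $U$. For $j\ge0$ we write
\[
\Kr_j(U,\NN)=\NN+U\NN+\cdots+U^j\NN,\qquad
\NN^{(j)}=\{c\in\K^N\mid c,Uc,\ldots,U^jc\in\NN\}.
\]

\begin{lem}
\label{lem:krylov}
For all $j\ge0$, we have $\dim\Kr_j(U,\NN)\le\dim\NN+j\alpha$ and
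$\dim\NN^{(j)}\ge\dim\NN-j\alpha$. Furthermore, $\dim\NN^{(1)}=\dim\NN-\alpha$.
\end{lem}
\begin{proof}
Write $\NN+U\NN=\NN\oplus\mathcal T$, with $\dim\mathcal T=\alpha$. By induction,
$\Kr_j(U,\NN)=\NN+\mathcal T+U\mathcal T+\cdots+U^{j-1}\mathcal T$, which gives the
first bound. For $j\ge1$, the map $c\mapsto U^jc$ from $\NN^{(j-1)}$ to
$(\NN+U\NN)/\NN$ has kernel $\NN^{(j)}$, which gives the second bound. For $j=1$ this
map is onto.
\end{proof}

\subsection{Nullspaces of the conjugate equations}

For $t\ge0$, let $H_t=\phi^t(H)$ and $U_t=D^{q^t}$. Since $D$ is diagonal, we have
$U_t=\phi^t(D)$. Define
\[
\NN_t=\big\{c\in\K^N \;\big|\; H_uU_u^a\,c=0\ \text{ for }0\le u\le t\text{ and }0\le a<d\big\}.
\]
Let $\nu_t=\dim\NN_t$, and let $\alpha_t$ be the displacement of $\NN_t$ with respect
to $U_t$.

A vector of $\CC$ is fixed by $\phi$, so it satisfies all the conjugate equations.
Vectors of $\F_q^N$ that are independent over $\F_q$ remain so over $\K$. Hence
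\begin{equation}
\label{eqn:contain}
\dim_{\F_q}\CC\le\nu_t\qquad\text{for all }t\ge0.
\end{equation}
Besides, $\phi(\NN_t)$ is defined by the equations with $1\le u\le t+1$, so that
\begin{equation}
\label{eqn:frob}
\NN_{t+1}\subseteq\phi(\NN_t),\qquad\text{and}\qquad
\phi(U_tc)=U_{t+1}\phi(c)\quad\text{for all }c\in\K^N.
\end{equation}

The next lemma says that the first bound of Lemma~\ref{lem:krylov} is attained by
$\NN_t$ during $d_t$ steps. This is where the structure of the equations is used.

\begin{lem}
\label{lem:growth}
For $t\ge0$ and $0\le j\le d_t$, we have $\dim\Kr_j(U_t,\NN_t)=\nu_t+j\alpha_t$.
\end{lem}
\begin{proof}
Write $U=U_t$ and $\NN=\NN_t$, and fix $j$ with $1\le j\le d_t$. We claim that
\[
\text{if $c\in\NN$ and $Uc\notin\NN$, then }U^jc\notin\Kr_{j-1}(U,\NN).
\]
Since $Uc\notin\NN$, there are $u\le t$ and $a<d$ such that $H_uU_u^aUc\ne0$. Let
$h=q^{t-u}$, so that $U=U_u^h$ and $H_uU_u^{a+h}c\ne0$. As $c$ is in $\NN$, this forces
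$a+h\ge d$. Moreover $jh\le d_tq^t\le d$. Thus the integer $b=a+h-jh$ is nonnegative,
and we can consider the matrix $M=H_uU_u^b$.

For $0\le i<j$, we have $MU^i=H_uU_u^{b+ih}$ with $0\le b+ih\le a<d$, so $MU^i$
vanishes on $\NN$. Hence $M$ vanishes on $\Kr_{j-1}(U,\NN)$. On the other hand,
$MU^jc=H_uU_u^{a+h}c\ne0$. This proves the claim.

By the claim, the map $c\mapsto U^jc$ from $\NN$ to
$\Kr_j(U,\NN)/\Kr_{j-1}(U,\NN)$ has its kernel inside $\NN^{(1)}$. By
Lemma~\ref{lem:krylov}, its rank is at least $\alpha_t$. Summing over $j$ gives the
lower bound, and Lemma~\ref{lem:krylov} gives the upper bound.
\end{proof}

We now introduce the quantity that decreases from one step to the next:
\[
\Psi_t=\nu_t+d_t\,\alpha_t=\dim\Kr_{d_t}(U_t,\NN_t).
\]
In particular, $\nu_t\le\Psi_t\le N$.

\begin{lem}
\label{lem:decrease}
For $t\ge0$, we have $\Psi_{t+1}\le\Psi_t-(d_t-d_{t+1})\,\alpha_t$.
\end{lem}
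\begin{proof}
By~\eqref{eqn:frob}, $\Kr_{d_{t+1}}(U_{t+1},\NN_{t+1})$ is contained in
$\phi\big(\Kr_{d_{t+1}}(U_t,\NN_t)\big)$. The first space has dimension $\Psi_{t+1}$ by
Lemma~\ref{lem:growth}. The second one has dimension at most $\nu_t+d_{t+1}\alpha_t$
by Lemma~\ref{lem:krylov}.
\end{proof}

It remains to see that the displacement cannot be small. This is where the rank
assumption comes in.

\begin{lem}
\label{lem:displacement}
If $t\ge s-1$ and $q^t\le d$, then
$\nu_t\le\sum_{t-s<u\le t}k_u\,\alpha_u$.
\end{lem}
\begin{proof}
Let $\ZZ\subseteq\K^N$ be the nullspace of $A$, and let $u\le t$. Take $c$ in
$\NN_u^{(k_u)}$, this space being formed with respect to $U_u$. Then $HD^{a+iq^u}c=0$
for $0\le a<d$ and $0\le i\le k_u$. Since $q^u\le d$, these exponents cover all
integers from $0$ to $d+k_uq^u-1$, and $k_uq^u\ge k$. Hence $c\in\ZZ$. By
Lemma~\ref{lem:krylov}, the image of $\NN_u$ in $\K^N/\ZZ$ therefore has dimension at
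most $k_u\alpha_u$.

For $0\le i<s$, \eqref{eqn:frob} gives $\NN_t\subseteq\phi^i(\NN_{t-i})$. So the image
of $\NN_t$ in $\K^N/\phi^i(\ZZ)$ has dimension at most $k_{t-i}\alpha_{t-i}$. Now
$\phi^i(\ZZ)$ is the nullspace of $\phi^i(A)$, and the rank assumption says that these
$s$ nullspaces have zero intersection. Thus $\NN_t$ embeds into the product of its $s$
images.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:null}}

\paragraph{The case $s=1$.}
Let $t$ be such that $q^t\le d$. Lemma~\ref{lem:displacement} gives
$\Psi_t\le(k_t+d_t)\alpha_t$, and then Lemma~\ref{lem:decrease} gives
\[
\Psi_{t+1}\;\le\;\Psi_t\left(1-\frac{d_t-d_{t+1}}{k_t+d_t}\right)
\;=\;\Psi_t\,\frac{k_t+d_{t+1}}{k_t+d_t}.
\]
Multiplying these inequalities, and using $\Psi_0\le N$ and~\eqref{eqn:contain}, we
obtain $\dim\CC\le N\,B_q(k,d)$.

\paragraph{The general case.}
Let $n=d+k$, $\delta=d+1$ and $j=\lfloor\log_q(\delta)/s\rfloor$. For $0\le u<js$ we
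have $q^u\le\delta/2\le d$. From $d_u\ge(\delta-q^u)/q^u$ and $k_u\le(k-1+q^u)/q^u$ we
get
\[
\frac{d_u}{k_u+d_u}\;\ge\;\frac{\delta-q^u}{n}\;\ge\;\frac{\delta}{2n}.
\]
Since $d_{u+1}\le d_u/2$, it follows that $k_u+d_u\le(4n/\delta)(d_u-d_{u+1})$.

Now let $t+1$ be one of $s,2s,\ldots,js$. By Lemmas~\ref{lem:decrease}
and~\ref{lem:displacement},
\begin{align*}
\Psi_{t+1}\;\le\;\Psi_t\;\le\sum_{t-s<u\le t}(k_u+d_u)\,\alpha_u
&\;\le\;\frac{4n}{\delta}\sum_{t-s<u\le t}(d_u-d_{u+1})\,\alpha_u\\
&\;\le\;\frac{4n}{\delta}\,\big(\Psi_{t+1-s}-\Psi_{t+1}\big).
\end{align*}
This means that $\Psi_{t+1}\le\Psi_{t+1-s}\big/\big(1+\frac{\delta}{4n}\big)$. Hence
$\dim\CC\le\Psi_{js}\le N\big(1+\frac{\delta}{4n}\big)^{-j}$, which completes the proof.

\section{Applications to alternant codes and to the decoding of Reed-Solomon codes}
\label{sec:appli}

\subsection{The designed distance of alternant and Goppa codes}

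Let $x_1,\ldots,x_n\in\K$ be distinct, let $y_1,\ldots,y_n\in\K$ be nonzero, and let
$2\le\delta\le n$. The alternant code with these parameters and designed distance
$\delta$ is
\[
\Big\{c\in\F_q^n\;\Big|\;\sum_ic_iy_ix_i^a=0\ \text{ for }0\le a<\delta-1\Big\}.
\]
The Goppa code of a polynomial $g$ is the case $y_i=1/g(x_i)$ and
$\delta=\deg(g)+1$.

\begin{cor}
\label{cor:alternant}
An alternant code over $\F_q$ with length $n$ and designed distance $\delta$ has rate
\[
R\;\le\;B_q(n-\delta+1,\,\delta-1)\;\le\;
\exp\Big(-\frac{q-1}{q}\cdot\frac{\delta}{n}\,\log_q\frac{\delta}{\ee}\Big).
\]
In particular, for fixed $q$ and fixed $R$ in $(0,1)$, codes of rate at least $R$
satisfy
\[
\delta\;\le\;\Big(\frac{q}{q-1}+o(1)\Big)\,\frac{n\ln(1/R)}{\log_qn}
\qquad\text{as }n\to\infty.
\]
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:null}(i) with $H=[y_1\,\cdots\,y_n]$, $D=\mathrm{diag}(x_i)$,
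$d=\delta-1$ and $k=n-d$; here $A$ is an invertible scaled Vandermonde matrix. Then use
Lemma~\ref{lem:estimates}(b) with $\gamma=1$. The last claim is clear if
$\delta\le n/(\ln n)^2$, and otherwise $\log_q(\delta/\ee)\sim\log_qn$.
\end{proof}

The bound applies to every presentation of a code as an alternant code. It thus covers
the known improvements of the Goppa bound that replace $g$ by a multiple of
$g$~\cite{SKHN76}, such as $g^2$ for squarefree $g$ and $q=2$.

Two remarks follow. First, for Goppa codes of fixed rate that meet the
Gilbert-Varshamov bound, the minimum distance is $\Omega(\log n)$ times the designed
distance. Second, any decoder that corrects at most $\delta$ errors corrects only
$\OO(n/\log n)$ of them at fixed rate. For the McEliece cryptosystem~\cite{McE78}, this
limit on the error weight cannot be lifted by changing the support, the Goppa
polynomial or the extension field.

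\subsection{List recovery of Reed-Solomon codes}

Let $\K$ have characteristic $p>0$, and let $S_1,\ldots,S_n$ be nonempty subsets of
$\K$ of size at most $\ell$, with $\ell\ge2$. Replacing each $S_i$ by its affine span
over $\F_p$ turns list recovery into Problem~\ref{pbm:interp}. Theorem~\ref{thm:interp}
shows that this relaxation leaves few candidates.

\begin{center}
\fbox{\begin{minipage}{14.8cm}
\begin{algo} \textbf{List recovery over a finite field of characteristic $p$.}
\label{algo:recovery}

\medskip\noindent
\emph{Input:} $k<n$, distinct $x_1,\ldots,x_n$ in $\K$, and nonempty sets
$S_1,\ldots,S_n\subseteq\K$.

\medskip\noindent
\emph{Output:} all $f$ in $\K[X]$ of degree less than $k$ with $f(x_i)\in S_i$ for all $i$.

\begin{enumerate}[{\bf 1.}]
\item For each $i$, pick $y_i\in S_i$ and compute the $\F_p$-span $V_i$ of $S_i-y_i$.
\item By linear algebra over $\F_p$, find $f_0$ of degree less than $k$ with
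$f_0(x_i)\in y_i+V_i$ for all $i$. If there is none, return the empty list.
\item Solve Problem~\ref{pbm:interp} with $q=p$, obtaining a basis of $\Sol$.
\item Return those $f$ in $f_0+\Sol$ such that $f(x_i)\in S_i$ for all $i$.
\end{enumerate}
\end{algo}
\end{minipage}}
\end{center}

\begin{cor}
\label{cor:recovery}
Assume $k\le(1-\varepsilon)n$, and let $s\ge1$ bound the dimensions of the affine spans
of the $S_i$ over $\F_p$; one can take $s=\ell-1$. Then at most
\[
L=p^{\,2s\,n^{1-\varepsilon/(5s\ln p)}}
\]
polynomials $f$ of degree less than $k$ satisfy $f(x_i)\in S_i$ for all $i$. If $\K$ is
finite, Algorithm~\ref{algo:recovery} finds them deterministically in time $L$ times a
polynomial in $n$, $\ell$ and $\log|\K|$.
\end{cor}
\begin{proof}
The difference of two solutions lies in the space $\Sol$ defined by the $V_i$ of
Step~\textbf{1}, and $|\Sol|\le L$ by Theorem~\ref{thm:interp}(ii). Steps~\textbf{1}
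to~\textbf{3} take polynomial time, and Step~\textbf{4} tests $|\Sol|$ candidates.
\end{proof}

For $\ell=2$, Theorem~\ref{thm:interp}(i) gives the sharper bound $p^{\,nB_p(k,n-k)}$.
In the other direction, taking $S_i=\F_{p^s}$ in the example of
Appendix~\ref{app:tight} yields at least $p^{\,s\,n^{1-\ln(n/k)/(s\ln p)}}$ solutions.
Thus, for fixed $\ell\ge p$, fixed $\varepsilon\le1/4$ and $n$ a large power of $p$, the
logarithm of the largest output size at rate $1-\varepsilon$ is
$n^{1-\Theta(\varepsilon)}$, with constants that depend only on $p$ and $\ell$. In
particular, no algorithm can improve on the running time of
Algorithm~\ref{algo:recovery} by more than a constant factor in the saving
$\varepsilon/(5s\ln p)$.

A few errors can be allowed, by applying Corollary~\ref{cor:recovery} to each possible
set of correct positions. With $w\le\varepsilon n/2$ errors, this replaces
$\varepsilon$ by $\varepsilon/2$ and multiplies the bounds by $\binom nw$. Their shape
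is unchanged as long as $w\le n^{1-\Omega(\varepsilon)}$.

\subsection{List decoding around words of low degree}

Here we allow a constant fraction of arbitrary errors, but restrict the received word.
We take $\K$ finite of characteristic $p$.

\begin{cor}
\label{cor:decoding}
Let $1\le k<T\le n$, let $W\in\K[X]$ have degree $T+h$ with $h\ge0$, and put
$\theta=\log_p\big(p-(p-1)(T-k)/n\big)$. Then at most
\[
2\,|\K|^h\;p^{\,\ee^{p+1}n^\theta}
\]
polynomials of degree less than $k$ agree with $W$ on $T$ or more of the points
$x_1,\ldots,x_n$.
\end{cor}
\begin{proof}
We may assume that $W$ is monic. For such a polynomial $f$, write $W-f=E_fC_f$, where
$E_f$ is the product of the $X-x_i$ over all agreement points. Then $C_f$ is monic of
degree at most $h$, so it takes fewer than $2|\K|^h$ values.

Suppose that $C_f=C_g$. As series in $1/X$, we have
$E_f/E_g=(W-f)/(W-g)=1+\OO(X^{k-1-T})$. Let $c\in\F_p^n$ be the difference of the
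indicator vectors of the agreement sets of $f$ and $g$. Taking logarithmic derivatives
gives
\[
\sum_{a\ge0}X^{-a-1}\sum_ic_ix_i^a\;=\;\frac{E_f'}{E_f}-\frac{E_g'}{E_g}\;=\;\OO(X^{k-2-T}).
\]
Hence $\sum_ic_ix_i^a=0$ for $0\le a<T-k$, that is, $c$ lies in an alternant code over
$\F_p$ of designed distance $T-k+1$. By Corollary~\ref{cor:alternant} and
Lemma~\ref{lem:estimates}(c), this code has dimension at most $\ee^{p+1}n^\theta$. For
fixed $g$, the vector $c$ determines $E_f$, and therefore $f$.
\end{proof}

The lists of Ben-Sasson, Kopparty, and Radhakrishnan~\cite{BKR10} are of this kind,
with $h=0$. So are the low-rate lists of~\cite{AGG26}, with $h=\OO(n^{3/4})$. In fixed
characteristic, over fields of polynomial size and with $T-k=\Omega(n)$, no construction
with $h\le n^{1-\Omega(1)}$ can give more than $\exp(n^{1-\Omega(1)})$ codewords.

\subsection{Subfield subcodes of algebraic geometry codes}

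Since Theorem~\ref{thm:null} allows $H$ to have several rows, it also applies to curves
of positive genus. We use only the Riemann-Roch theorem~\cite[Ch.~1]{Sti09}.

Let $\mathcal X$ be a smooth, projective, geometrically connected curve of genus $g$
over $\K$. Let $P_1,\ldots,P_n$ be distinct rational points, and let $\Gamma$ be a
divisor whose support avoids them. The code
\[
\CC=\Big\{c\in\F_q^n\;\Big|\;\sum_ic_i\,f(P_i)=0\ \text{ for all }f\in L(\Gamma)\Big\}
\]
has designed distance $\delta=\deg(\Gamma)-2g+2$. Let $\gamma$ be the gonality of
$\mathcal X$, that is, the least degree of a nonconstant function over the algebraic
closure of $\K$. One always has $\gamma\le g+1$.

\begin{cor}
\label{cor:ag}
If $2\le\delta\le n$, then the rate of $\CC$ is at most
$\exp\big(-\frac{q-1}{q}\cdot\frac{\delta}{n}\log_q\frac{\delta}{\ee\gamma}\big)$.
\end{cor}
\begin{proof}
We may assume that $\K$ is algebraically closed, and that $\gamma<\delta$ since the
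bound is trivial otherwise. Take a function $x$ of degree $\gamma$. After composing it
with a homography, its pole divisor $\Delta$ avoids the $P_i$. Let
$d=\lfloor(\delta-1)/\gamma\rfloor$, $k=\lceil(n-\delta+1)/\gamma\rceil$ and
$\Gamma_a=\Gamma+(a-d+1)\Delta$. Then $\deg(\Gamma_{-1})\ge2g-1$.

For $a\ge0$, we have $L(\Gamma_a)\cap xL(\Gamma_a)=xL(\Gamma_{a-1})$, because the zeros
and the poles of $x$ are disjoint. By the Riemann-Roch theorem,
$L(\Gamma_a)+xL(\Gamma_a)$ thus has dimension $\dim L(\Gamma_a)+\gamma$, so it is all of
$L(\Gamma_{a+1})$. Consequently $L(\Gamma_a)=\sum_{0\le i\le a}x^iL(\Gamma_0)$.

Let the rows of $H$ be the values at the $P_i$ of a basis of $L(\Gamma_0)$, and let
$D=\mathrm{diag}(x(P_i))$. Since $\Gamma_{d-1}=\Gamma$, this instance of
Problem~\ref{pbm:null} defines $\CC$. The rows of $A$ span the values of
$L(\Gamma+k\Delta)$. They span all of $\K^n$, because $\deg(\Gamma+k\Delta)\ge n+2g-1$.
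We conclude by Theorem~\ref{thm:null}(i) and Lemma~\ref{lem:estimates}(b).
\end{proof}

For instance, over a fixed $\F_q$, subfield subcodes of Hermitian codes of full length
and fixed rate have designed distance $\OO(n/\log n)$. The same holds for any family of
curves of genus $n^{1-\Omega(1)}$.

\appendix

\section{On the product $B_q$}
\label{app:estimates}

This appendix gives the estimates on~\eqref{eqn:B} that were used above.

\begin{lem}
\label{lem:estimates}
Let $1\le\delta\le n$ and $\gamma\ge1$ be integers, and let
$k=\lceil(n-\delta+1)/\gamma\rceil$ and $d=\lfloor(\delta-1)/\gamma\rfloor$. Then
\begin{enumerate}[(a)]
\item $\displaystyle B_q(k,d)\le\prod_{t\ge0:\ \gamma q^t<\delta}
\Big(1-\frac{q-1}{q}\cdot\frac{\delta-\gamma q^t}{n}\Big)$;
\item $\displaystyle B_q(k,d)\le
\exp\Big(-\frac{q-1}{q}\cdot\frac{\delta}{n}\,\log_q\frac{\delta}{\ee\gamma}\Big)$;
\item if $\gamma=1$ and $d\ge1$, then $n\,B_q(k,d)\le\ee^{q+1}n^\theta$ with
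$\theta=\log_q(1+(q-1)k/n)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Put $z=\gamma q^t$, so that $d_t=\lfloor(\delta-1)/z\rfloor$ and
$k_t=\lceil(n-\delta+1)/z\rceil$. If $z\ge\delta$, the factor of index $t$
in~\eqref{eqn:B} is $1$. Otherwise, $d_t\ge(\delta-z)/z$ and $k_t\le(n-\delta+z)/z$,
which gives $d_t/(k_t+d_t)\ge(\delta-z)/n$. Since $d_{t+1}\le d_t/q$, the factor is at
most $1-\frac{q-1}{q}\cdot\frac{d_t}{k_t+d_t}$.

(b) We may assume $\gamma<\delta$. Since $\delta-\gamma q^t$ decreases with $t$,
\[
\sum_{t\ge0:\ \gamma q^t<\delta}(\delta-\gamma q^t)
\;\ge\;\int_0^{\log_q(\delta/\gamma)}(\delta-\gamma q^u)\,du
\;=\;\delta\log_q\frac{\delta}{\gamma}-\frac{\delta-\gamma}{\ln q}
\;\ge\;\delta\log_q\frac{\delta}{\ee\gamma}.
\]
The claim follows from (a) and $1-y\le\ee^{-y}$.

(c) Here $k+d=n$. Let $\lambda=1-\frac{q-1}{q}\cdot\frac dn$, so that
$\lambda=q^{\theta-1}\ge1/q$. For $q^t\le d$, the factor of index $t$ in (a) is at most
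$\lambda+\frac{q-1}{q}\cdot\frac{q^t}{n}\le\lambda\exp((q-1)q^t/n)$. There are more than
$\log_qd$ such indices, and the corresponding numbers $(q-1)q^t$ sum to at most
$qd\le qn$. Hence
\[
B_q(k,d)\;\le\;\ee^q\lambda^{\log_qd}\;=\;\ee^q\,n^{\theta-1}(n/d)^{1-\theta}.
\]
By concavity of the logarithm, $\theta\ge k/n$. Therefore
$(n/d)^{1-\theta}\le(n/d)^{d/n}<\ee$.
\end{proof}

\section{On the tightness of Theorem~\ref{thm:interp}}
\label{app:tight}

The examples are extended BCH codes, as in~\cite{GR06}, and the following description
of their dimension is classical~\cite{Man62}. Let $r$ be a prime power and $n=r^m$.
Write each integer $0\le a<n$ with $m$ digits in base $r$, and let $\pi(a)$ be the
integer obtained by moving the leading digit to the last place.

\begin{lem}
\label{lem:bch}
For $1\le k<n$, the polynomials in $\F_n[X]$ of degree less than $k$ that map $\F_n$ to
$\F_r$ form an $\F_r$-space of dimension
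\[
\big|\{0\le a<n\mid\pi^i(a)<k\text{ for }0\le i<m\}\big|\;\ge\;n\,(k/n)^m.
\]
\end{lem}
\begin{proof}
We have $X^{ar}=X^{\pi(a)}\bmod(X^n-X)$. So $\sum_{a<n}f_aX^a$ takes its values in
$\F_r$ if and only if $f_{\pi(a)}=f_a^r$ for all $a$. An orbit of $\pi$ of size $o$
contributes one free coefficient in $\F_{r^o}$ if all its elements are less than $k$,
and nothing otherwise. This gives the dimension.

For uniformly random $a$, the digits are independent. Each event $\pi^i(a)<k$ has
probability $k/n$, and it is preserved when a digit decreases. By Harris'
inequality~\cite{Har60}, decreasing events in independent variables are positively
correlated. The intersection of these $m$ events thus has probability at least
$(k/n)^m$.
\end{proof}

Taking $r=q^s$ and $V_i=\F_r$, we obtain
$\dim_{\F_q}\Sol\ge s\,n\,(k/n)^m=s\,n^{1-\ln(n/k)/(s\ln q)}$. This is the lower bound
in Theorem~\ref{thm:interp}(ii).

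For the equality in Theorem~\ref{thm:interp}(i), take $r=q$ and write
$[i]=(q^i-1)/(q-1)$. Then $k=j[m]+1$ and $d=n-k=(q-1-j)[m]$. All digits of $k-1$ are
equal to $j$, so all rotations of $a$ are less than $k$ exactly when all digits of $a$
are at most $j$. By Lemma~\ref{lem:bch}, $\dim\Sol=(j+1)^m$.

On the other hand, for $0\le t\le m$ we have $k_t=j[m-t]+1$ and $d_t=(q-1-j)[m-t]$. For
$t<m$, this gives
\[
k_t+d_t=q^{m-t}\qquad\text{and}\qquad k_t+d_{t+1}=(j+1)\,q^{m-t-1}.
\]
Each of the first $m$ factors of $B_q(k,d)$ is therefore $(j+1)/q$, and the others
are $1$. Hence $n\,B_q(k,d)=(j+1)^m$, as claimed.

\end{document}
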